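\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\supp}{supp}

\newcommand{\G}{\mathrm{G}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Hadwiger-type theorems for $\G$ and $\Spin(7)$]{A short proof of the Hadwiger-type theorems for $\G$ and $\Spin(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernig's classification of the continuous, translation invariant valuations invariant under $\G$ or $\Spin(7)$ is derived from the classical theorems of McMullen, Klain and Schneider. The problem is reduced to degree two, where an invariant valuation is a differential operator of second order on the sphere. Neither the irreducibility theorem nor hermitian integral geometry is used. The principal kinematic formulas and the algebra structures are then obtained from a Gaussian moment computation.
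\end{abstract}

\maketitle

\section{Introduction}

A valuation is a complex-valued function $\mu$ on the non-empty compact convex subsets of $\R^n$ such that
\begin{displaymath}
 \mu(K \cup L)+\mu(K \cap L)=\mu(K)+\mu(L)
\end{displaymath}
whenever $K \cup L$ is convex. We write $\Val$ for the space of translation invariant valuations that are continuous in the Hausdorff metric, and $\Val^G$ for those invariant under a compact group $G \subset \SO(n)$.

By Hadwiger's theorem, the intrinsic volumes $\mu_0=\chi,\ldots,\mu_n=\vol$ are a basis of $\Val^{\SO(n)}$. Alesker \cite{ale00} proved that $\Val^G$ has finite dimension for every $G$ that is transitive on the unit sphere. For such a group one asks for a basis of $\Val^G$, for its structure as an algebra under Alesker's product \cite{ale04a}, and for the analogue of the classical formula
\begin{equation} \label{eq_classical}
\int_{\overline{\SO(n)}} \chi(K \cap \bar g L)d\bar g =\sum_{k=0}^n \binom{n}{k}^{-1}\frac{\omega_k\omega_{n-k}}{\omega_n} \mu_k(K)\mu_{n-k}(L).
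\end{equation}
Here $\omega_k$ is the volume of the unit ball in $\R^k$, and $\bar G=G \ltimes \R^n$ carries the product of the Haar probability measure and the Lebesgue measure.

For $\G$ and $\Spin(7)$, Bernig \cite{be11} answered all three questions. His proof starts from the classification of $\SU(3)$- and $\SU(4)$-invariant valuations \cite{be09}. This builds on the unitary theory \cite{ale03,befu11}, and through it on Alesker's irreducibility theorem \cite{ale01}. The proof also uses the hard Lefschetz theorem and the Fourier transform of valuations.

Later work offers other routes. The decomposition of $\Val$ under $\SO(n)$, due to Alesker, Bernig and Schuster \cite{abs11}, turns the dimension count into a branching problem. Solanes and Wannerer \cite{sowa} studied the invariant curvature measures of the two groups. Wannerer \cite{wa} determined which angular valuations on polytopes extend continuously. These routes all pass through the representation of smooth valuations by differential forms, a deep result for which Hofst\"atter and Knoerr \cite{hokn} recently found a new proof.

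In this paper we prove the classification without this theory. As in \cite{be11}, the theorems of Klain and Schneider dispose of all degrees except the middle ones. For these we evaluate a valuation on cylinders, which lowers its degree to two, and obtain injections
\begin{displaymath}
 \Val_3^{\G} \hookrightarrow \Val_2^{\SU(3)}(\C^3), \qquad \Val_4^{\Spin(7)} \hookrightarrow \Val_4^{\G} \hookrightarrow \Val_2^{\U(2)}(\C^2).
\end{displaymath}
The main step is Proposition \ref{prop_two}. An invariant valuation of degree two has the form $\int h_K\, Dh_K$, where $h_K$ is the support function and $D$ is a differential operator on the sphere. Continuity in the Hausdorff metric forces $D$ to have order at most two, and the valuation is determined by the symbol of $D$ at one point. For both groups on the right there are only two independent candidates for this symbol.

Several ingredients are borrowed. The extension of a valuation to a multilinear form on functions is due to Goodey and Weil \cite{gowe84}, and the fact that this form is supported on the diagonal appears in \cite{ale00}; we include the proof in degree two. A much finer analysis of such forms is given by Knoerr \cite{kn}. The dimensions of the two spaces on the right are known \cite{ale03,be09}, so only the argument for them is our contribution. The basis elements are constant coefficient valuations in the sense of Bernig and Fu \cite{befu11}, as Bernig indicates for one of them in \cite{be11}. We write them with a Gaussian weight, as in Hadwiger's formula for the Wills functional \cite{ha75}.

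\section{Results}

Let $V=\R^7$, with orthonormal basis $e_1,\ldots,e_7$, and let $V_+=\R e_0 \oplus V$. We abbreviate $e^i \wedge e^j \wedge e^k$ to $e^{ijk}$ and put
\begin{align*}
 \phi & =e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
 *\phi & =e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247},\\
 \Phi & =e^0 \wedge \phi+*\phi.
\end{align*}
The form $\Phi$ is self-dual on $V_+$. The groups $\G \subset \SO(V)$ and $\Spin(7) \subset \SO(V_+)$ are the stabilizers of $\phi$ and $\Phi$ in the general linear groups. These are the definitions of \cite{be11} written in standard coordinates; compare \cite{br87} and \cite[Section 2.1]{sowa}.

If $\alpha$ is a $k$-form and $W$ a $k$-dimensional subspace, then $\alpha(W)$ denotes the value of $\alpha$ on an orthonormal basis of $W$. Its square depends only on $W$. A face $F$ of a polytope has a direction space $W_F$ and a normalized outer angle $\gamma(F)$.

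\begin{Theorem}[Hadwiger-type theorem for $\G$] \label{thm_g2}
There are unique valuations $\nu_3,\nu_4 \in \Val^{\G}$ whose values on polytopes $P \subset V$ are
\begin{align*}
 \nu_3(P) & =\sum_{\dim F=3} \gamma(F) \phi(W_F)^2 \vol(F),\\
 \nu_4(P) & =\sum_{\dim F=4} \gamma(F) \phi(W_F^\perp)^2 \vol(F).
\end{align*}
Together with $\mu_0,\ldots,\mu_7$ they are a basis of $\Val^{\G}$. Thus this space has dimension $10$ and consists of even valuations.
\end{Theorem}

Put $\nu_3'=5\nu_3-\mu_3$ and $\nu_4'=5\nu_4-\mu_4$.

\begin{Theorem}[Algebra and kinematic formula for $\G$] \label{thm_alg_g2}
The assignment $t \mapsto \frac{2}{\pi}\mu_1$, $u \mapsto \frac{4}{\pi^2}\nu_3'$ defines an isomorphism of graded algebras
\begin{displaymath}
 \C[t,u]/(t^8,t^2u,u^2+4t^6) \cong \Val^{\G}.
\end{displaymath}
For compact convex $K,L \subset V$,
\begin{displaymath}
\int_{\overline{\G}} \chi(K \cap \bar g L)d\bar g=\int_{\overline{\SO(7)}} \chi(K \cap \bar g L)d\bar g + \frac{\nu_3'(K)\nu_4'(L)+\nu_4'(K)\nu_3'(L)}{2^9}.
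\end{displaymath}
\end{Theorem}

In the arXiv version of \cite{be11}, the image of $u$ is printed without the factor $4$. This is a slip of normalization: the products computed there give $(\nu_3')^2=-30\pi\mu_6$, in agreement with the statement above.

\begin{Theorem}[Hadwiger-type theorem for $\Spin(7)$] \label{thm_spin7}
There is a unique valuation $\eta \in \Val^{\Spin(7)}$ whose values on polytopes $P \subset V_+$ are
\begin{displaymath}
 \eta(P)=\sum_{\dim F=4} \gamma(F) \Phi(W_F)^2 \vol(F).
\end{displaymath}
Together with $\mu_0,\ldots,\mu_8$ it is a basis of $\Val^{\Spin(7)}$, which thus has dimension $10$.
\end{Theorem}

Put $\eta'=5\eta-\mu_4$.

\begin{Theorem}[Algebra and kinematic formula for $\Spin(7)$] \label{thm_alg_spin7}
The assignment $t \mapsto \frac{2}{\pi}\mu_1$, $u \mapsto \frac{1}{\pi^2}\eta'$ defines an isomorphism of graded algebras
\begin{displaymath}
 \C[t,u]/(t^9,u^2-t^8,ut) \cong \Val^{\Spin(7)}.
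\end{displaymath}
For compact convex $K,L \subset V_+$,
\begin{displaymath}
\int_{\overline{\Spin(7)}} \chi(K \cap \bar g L)d\bar g=\int_{\overline{\SO(8)}} \chi(K \cap \bar g L)d\bar g+\frac{3}{7!}\eta'(K)\eta'(L).
\end{displaymath}
\end{Theorem}

\section{Tools}

About the groups we need only the following standard facts \cite{br87}. The group $\Spin(7)$ is transitive on $S^7$, and the stabilizer of $e_0$ is $\G$. The group $\G$ is transitive on $S^6$, and the stabilizer of a unit vector $x$ is $\SU(3)$, acting in the usual way on $x^\perp \cong \C^3$. Since $\SU(3)$ is transitive on $S^5$, it follows that $\G$ is transitive on orthonormal pairs and $\Spin(7)$ on orthonormal triples. Hence $\G$ is transitive on $\Gr_k(V)$ for $k \neq 3,4$, and $\Spin(7)$ is transitive on $\Gr_k(V_+)$ for $k \neq 4$.

Let $\Val_k$ be the space of valuations in $\Val$ that are homogeneous of degree $k$.

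\begin{Theorem}[McMullen \cite{mcmu77}; see \cite{schn14}, Section 6.3] \label{thm_mcmullen}
We have $\Val=\bigoplus_{k=0}^n \Val_k$. If $\mu \in \Val_2$, then
\begin{displaymath}
 b(K,L):=\tfrac12\big(\mu(K+L)-\mu(K)-\mu(L)\big)
\end{displaymath}
is Minkowski additive and homogeneous of degree one in each argument.
\end{Theorem}

A valuation is called simple if it vanishes on all sets with empty interior.

\begin{Theorem}[Klain \cite{kl95}, Schneider \cite{schn96}] \label{thm_simple}
Every simple $\mu \in \Val(\R^n)$ has the form
\begin{displaymath}
 \mu(K)=c\vol(K)+\int_{S^{n-1}} f \,dS_{n-1}(K,\cdot),
\end{displaymath}
where $c \in \C$, $f$ is odd and continuous, and $S_{n-1}(K,\cdot)$ is the surface area measure.
\end{Theorem}

\begin{Corollary} \label{cor_klain}
Let $\mu \in \Val_k$. On each $W \in \Gr_k$, the valuation $\mu$ is a multiple $\Kl_\mu(W)\vol_k$ of the volume. If $\Kl_\mu=0$ but $\mu \neq 0$, then there are $E \in \Gr_{k+1}$ and an odd continuous function $f$ on the unit sphere of $E$ with
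\begin{equation} \label{eq_schneider}
 0 \neq \mu|_E=\int f\,dS_k.
\end{equation}
In particular, an even $\mu$ is determined by its Klain function $\Kl_\mu$.
\end{Corollary}

\proof
Let $E$ be minimal among the subspaces on which $\mu$ does not vanish. Then $\mu|_E$ is simple. By Theorem \ref{thm_simple} and homogeneity, either $\dim E=k$ and $\mu|_E$ is a multiple of the volume, or $\dim E=k+1$ and \eqref{eq_schneider} holds. Apply this first to $\mu|_W$ and then to $\mu$. The last claim follows because the valuation \eqref{eq_schneider} is odd.
\endproof

Besides elliptic regularity, we use two standard results from analysis. By Peetre's theorem \cite{pe}, a linear map $D:C^\infty(M) \to C^\infty(M)$ on a compact manifold with $\supp Df \subset \supp f$ for all $f$ is a differential operator with smooth coefficients. By the weak continuity of minors \cite[Chapter 8]{da}, if uniformly Lipschitz maps $\R^n \to \R^N$ converge locally uniformly, then the minors of their differentials converge weakly$^*$ in $L^\infty$ to those of the limit map.

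\section{Valuations of degree two}

\begin{Proposition} \label{prop_two}
Let $n \geq 2$, let $H \subset \SO(n)$ be a compact group transitive on $S=S^{n-1}$, and let $H_v$ be the stabilizer of $v \in S$. Then $\dim \Val_2^H$ is at most the dimension of the space of $H_v$-invariant quadratic forms on $v^\perp$.
\end{Proposition}

\proof
Taking real and imaginary parts, we may work with real-valued valuations and functions. Let $\mu \in \Val_2^H$ and let $B$ be the unit ball.

\emph{Step 1: a bilinear form.} Fix $\epsilon>0$ such that $1+f$ is the support function of a convex body $K_f$ whenever $\|f\|_{C^2(S)} \leq \epsilon$. Every $C^2$ function is then a difference of support functions. Hence the map $b$ of Theorem \ref{thm_mcmullen} induces a symmetric $H$-invariant bilinear form on $C^2(S)$, with $b(h_K,h_K)=\mu(K)$ for $h_K \in C^2(S)$. Since bodies with smooth support function are dense, the restriction of $b$ to $C^\infty(S)$ determines $\mu$. Linear functions are support functions of points, so by translation invariance they lie in the kernel of $b$.

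For $\|f\|_{C^2} \leq \epsilon$ we have
\begin{displaymath}
 2b(f,f)=\mu(K_f)+\mu(K_{-f})-2\mu(B).
\end{displaymath}
The right hand side is bounded, by continuity of $\mu$ and Blaschke's selection theorem. Thus $b$ is a bounded form on $C^2(S)$. The same identity shows, after scaling, that
\begin{equation} \label{eq_cont}
 b(f_j,f_j) \to 0 \quad \text{if } \sup_j\|f_j\|_{C^2}<\infty \text{ and } \|f_j\|_{C^0} \to 0.
\end{equation}

\emph{Step 2: $b(f_1,f_2)=0$ for smooth $f_1,f_2$ with disjoint supports.} A smooth function is a difference of two non-negative ones supported in any given neighborhood of its support. So we may assume $f_i \geq 0$ and $\|f_i\|_{C^2} \leq \epsilon/2$. Then
\begin{displaymath}
 K_{f_1} \cap K_{f_2}=B, \qquad K_{f_1} \cup K_{f_2}=K_{f_1+f_2}.
\end{displaymath}
Only the inclusion $\supset$ in the second equation needs an argument. If $x \in K_{f_1+f_2}$, the connected set $\{w \in S: \langle x,w\rangle>1\}$ is covered by the disjoint open sets $\{f_1>0\}$ and $\{f_2>0\}$. It therefore lies in one of them, say the first, and then $x \in K_{f_1}$. The valuation property now gives
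\begin{displaymath}
 2b(f_1,f_2)=\mu(K_{f_1+f_2})+\mu(B)-\mu(K_{f_1})-\mu(K_{f_2})=0.
\end{displaymath}

\emph{Step 3: a differential operator.} For smooth $f$, let $Df$ be the distribution $b(f,\cdot)$, which has order at most $2$. Let $X_1,\ldots,X_r$ be the vector fields on $S$ induced by a basis of the Lie algebra of $H$. They commute with $D$ by invariance, and $\Delta=\sum X_i^2$ is elliptic by transitivity. All the distributions $\Delta^j Df=D\Delta^j f$ have order at most $2$, so they lie in one fixed Sobolev space. By elliptic regularity, $Df$ is smooth. By Step 2 and Peetre's theorem, $D$ is a differential operator. It is $H$-invariant and formally self-adjoint, and $b(f_1,f_2)=\int_S f_2\,Df_1$.

\emph{Step 4: if $D \neq 0$, then $D$ has order exactly $2$.} Let $m$ be the order and $\sigma$ the principal symbol, obtained from the top order part by replacing $\partial_i$ with $\xi_i$. Self-adjointness gives $\sigma=(-1)^m\sigma$, so $m$ is even. Also $m \neq 0$, because $D$ annihilates all linear functions.

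Choose $\psi \in C^\infty(S)$ such that $\sigma(d\psi) \neq 0$ at some point. Choose a smooth function $\rho$ supported near this point with $\int \rho^2\sigma(d\psi) \neq 0$, and put
\begin{displaymath}
 f_j=j^{-2}\rho\cos(j\psi), \qquad \tilde f_j=j^{-2}\rho\sin(j\psi).
\end{displaymath}
Both sequences satisfy the hypotheses of \eqref{eq_cont}. On the other hand, $Df_j=(-1)^{m/2}j^m\sigma(d\psi)f_j+O(j^{m-3})$, and likewise for $\tilde f_j$. Therefore
\begin{displaymath}
 b(f_j,f_j)+b(\tilde f_j,\tilde f_j)=(-1)^{m/2}j^{m-4}\left(\int_S \rho^2\sigma(d\psi)+O(j^{-1})\right).
\end{displaymath}
This tends to zero only if $m<4$. Hence $m=2$.

It follows that the linear map sending $\mu$ to the second order symbol of $D$ is injective. This symbol is $H$-invariant, so it is determined by its value at $v$, which is an $H_v$-invariant quadratic form on $T_v^*S \cong v^\perp$.
\endproof

\begin{Corollary} \label{cor_two}
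The spaces $\Val_2^{\SU(3)}(\C^3)$ and $\Val_2^{\U(2)}(\C^2)$ have dimension at most $2$.
\end{Corollary}

\proof
The stabilizer is $\SU(2)$ acting on $v^\perp=\R \oplus \C^2$, respectively $\U(1)$ acting on $v^\perp=\R \oplus \C$. In both cases an invariant quadratic form in $(s,z)$ is a linear combination of $s^2$ and $|z|^2$.
\endproof

\section{Dimension bounds and construction of invariant valuations}

We first show that Klain functions separate the $\G$-invariant valuations of each degree other than $3$.

\begin{Lemma} \label{lemma_odd}
If $k \neq 3$ and $\mu \in \Val_k^{\G}$ satisfies $\Kl_\mu=0$, then $\mu=0$.
\end{Lemma}

\proof
Suppose not, and take $E$ and $f$ as in \eqref{eq_schneider}. By averaging, we may assume that $f$ is invariant under the stabilizer of $E$ in $\G$. Let $v \in E$ be a unit vector. Since $\dim E \neq 4$, one of the spaces $E \cap v^\perp$ and $E^\perp$ has dimension at most $2$; call it $U$. Choose orthonormal vectors $x,y \perp v$ such that $U$ is spanned by a subset of $\{x,y\}$.

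In $x^\perp \cong \C^3$, take a complex $2$-plane containing $y$ and $v$. Let $g \in \SU(3) \subset \G$ act as $-1$ on this plane and as $1$ on its orthogonal complement. Then $gv=-v$ and $gU=U$, hence $gE=E$. Thus $f(v)=f(gv)=-f(v)$. So $f=0$, which contradicts \eqref{eq_schneider}.
\endproof

Next we lower the degree. Let $\mu \in \Val_k(V)$, $k \geq 3$, let $W \in \Gr_{k-2}(V)$, and let $B_W$ be the unit ball of $W$. We define $\mu_W \in \Val_2(W^\perp)$ as the component of degree $2$ of the valuation $K \mapsto \mu(K+B_W)$ on $W^\perp$. It is invariant under each isometry that preserves $\mu$ and $W$. Evaluating on $2$-dimensional bodies gives
\begin{equation} \label{eq_cylinder}
 \Kl_{\mu_W}(F)=\omega_{k-2}\Kl_\mu(W \oplus F), \qquad F \in \Gr_2(W^\perp).
\end{equation}
For $k=3$ we have moreover
\begin{equation} \label{eq_prism}
 \mu(K+B_W)=\mu(K)+\mu_W(K), \qquad K \subset W^\perp.
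\end{equation}
Indeed, cutting a prism parallel to its base shows that the continuous function $s \mapsto \mu(K+sB_W)-\mu(K)$, $s \geq 0$, is additive, hence linear. It is therefore homogeneous of degree $2$ in $K$.

\begin{Proposition} \label{prop_upper}
We have $\dim \Val^{\G} \leq 10$ and $\dim \Val^{\Spin(7)} \leq 10$.
\end{Proposition}

\proof
\emph{The group $\G$, degree $k \neq 3,4$.} Invariant Klain functions are constant, so $\dim \Val_k^{\G} \leq 1$ by Lemma \ref{lemma_odd}.

\emph{The group $\G$, degree $3$.} Fix a line $W$. We claim that $\mu \mapsto \mu_W \in \Val_2^{\SU(3)}(\C^3)$ is injective; then $\dim \Val_3^{\G} \leq 2$ by Corollary \ref{cor_two}. Let $\mu_W=0$. By transitivity the same holds for every line, so $\Kl_\mu=0$ by \eqref{eq_cylinder}. Suppose that $\mu \neq 0$, take $E$ and $f$ as in \eqref{eq_schneider}, and extend $f$ homogeneously of degree $1$ to $E$.

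Let $x,y \in E$ be linearly independent. In their span there is a triangle $T$ whose outer normals, scaled by the side lengths, are $x$, $y$ and $-x-y$. Let $Q=[-1,1]^2$ be a square in the orthogonal complement of this span in $E$. The body $T+Q$ is a right prism over a $3$-dimensional base, so $\mu(T+Q)=0$ by \eqref{eq_prism}. When we compute $\mu(T+Q)$ from \eqref{eq_schneider}, the facets coming from opposite sides of $Q$ cancel, and we get
\begin{displaymath}
 0=4\big(f(x)+f(y)-f(x+y)\big).
\end{displaymath}
So $f$ is linear. Since surface area measures have their centroid at the origin, $\mu|_E=0$, a contradiction.

\emph{The group $\G$, degree $4$.} Write $e_1^\perp=\C^3=W \oplus \C^2$ with $W$ a complex line. The stabilizer of $W$ in $\SU(3)$ acts on $\C^2$ as $\U(2)$, so $\mu \mapsto \mu_W|_{\C^2}$ maps $\Val_4^{\G}$ to $\Val_2^{\U(2)}(\C^2)$. Every $4$-dimensional subspace of $V$ can be moved into $\C^3$ by $\G$. There it contains a complex line, which $\SU(3)$ moves to $W$. Thus every orbit in $\Gr_4(V)$ contains a space $W \oplus F$ with $F \subset \C^2$. By \eqref{eq_cylinder} and Lemma \ref{lemma_odd} the map is injective, and $\dim \Val_4^{\G} \leq 2$ by Corollary \ref{cor_two}.

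\emph{The group $\Spin(7)$.} It contains $-1$, so invariant valuations are even and determined by their Klain functions. These are constant in degrees $k \neq 4$. Every $4$-dimensional subspace can be moved into $V=e_0^\perp$, so restriction to $V$ embeds $\Val_4^{\Spin(7)}$ in $\Val_4^{\G}$.

Adding up over the degrees gives $6+2+2$ and $8+2$.
\endproof

One construction yields all three of the remaining valuations.

\begin{Proposition} \label{prop_existence}
For each $\alpha \in \Lambda^k(\R^n)^*$ there is a unique $\nu_\alpha \in \Val_k$ such that for all polytopes $P$
\begin{equation} \label{eq_angular}
 \nu_\alpha(P)=\sum_{\dim F=k} \gamma(F)\alpha(W_F)^2\vol(F).
\end{equation}
It is even and invariant under the stabilizer of $\alpha$ in $\SO(n)$.
\end{Proposition}

\proof
Let $p_K(x)$ be the point of $K$ nearest to $x$, and let $q_K(x)=x-p_K(x)$. Both maps are $1$-Lipschitz. Define
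\begin{displaymath}
 \nu_\alpha(K):=\int_{\R^n} e^{-\pi|q_K|^2}\, p_K^*\alpha \wedge q_K^*(*\alpha).
\end{displaymath}
This is translation invariant. If $K_j \to K$, then $(p_{K_j},q_{K_j}) \to (p_K,q_K)$ locally uniformly, and the weights converge in $L^1$. The coefficient of $p_K^*\alpha \wedge q_K^*(*\alpha)$ is a fixed linear combination of minors of $d(p_K,q_K)$. So $\nu_\alpha$ is continuous by the weak continuity of minors.

Let $K \cup L$ be convex and $x \in \R^n$. Say $p_{K \cup L}(x) \in K$, so that $p_{K \cup L}(x)=p_K(x)$. The segment from $p_K(x)$ to $p_L(x)$ meets $K \cap L$, and none of its points is farther from $x$ than $p_L(x)$. Hence $p_{K \cap L}(x)=p_L(x)$. Thus at each point the pair $(p_{K \cup L},p_{K \cap L})$ is a permutation of $(p_K,p_L)$. Two Lipschitz maps have the same differential almost everywhere on the set where they agree, so $\nu_\alpha$ is a valuation.

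If $P$ is a polytope, then up to a null set $\R^n$ is the disjoint union of the sets $F+N_F$, where $N_F \subset W_F^\perp$ is the normal cone at the face $F$. On $F+N_F$, the differentials $dp_P$ and $dq_P$ are the orthogonal projections onto $W_F$ and $W_F^\perp$. So $p_P^*\alpha \wedge q_P^*(*\alpha)$ vanishes there unless $\dim F=k$, in which case it is $\alpha(W_F)^2$ times the volume form. Since $\int_{N_F} e^{-\pi|y|^2}dy=\gamma(F)$, we obtain \eqref{eq_angular}. Uniqueness, homogeneity, evenness and invariance follow from \eqref{eq_angular} and the density of polytopes.
\endproof

\proof[Proof of Theorems \ref{thm_g2} and \ref{thm_spin7}]
Take $\nu_3=\nu_\phi$, $\nu_4=\nu_{*\phi}$ and $\eta=\nu_\Phi$, and note that $(*\phi)(W)^2=\phi(W^\perp)^2$. The Klain function of $\nu_\alpha$ is $W \mapsto \alpha(W)^2$. In all three cases it takes both values $0$ and $1$ on coordinate subspaces, so $\nu_\alpha$ is not a multiple of an intrinsic volume. We thus have ten independent even invariant valuations for each group. By Proposition \ref{prop_upper} they are a basis.
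\endproof

\section{Kinematic formulas and algebra structure}

We treat the two groups together. Let $(G,n,k,\alpha)$ be $(\G,7,3,\phi)$ or $(\Spin(7),8,4,\Phi)$, and put $\kappa(F)=5\alpha(F)^2-1$ for $F \in \Gr_k$. This is the Klain function of $\nu_3'$, respectively $\eta'$. The Klain function of $\nu_4'$, respectively $\eta'$, takes the value $\kappa(F)$ at $F^\perp$. Integrals over $\Gr_k$ refer to the rotation invariant probability measure.

Let $E$ be the span of the first $k$ basis vectors, so that $\kappa(E)=4$. Write $[E,F]$ for the absolute Jacobian of the orthogonal projection $F \to E$. For unit cubes $K \subset E$ and $L \subset F^\perp$ we have $\vol(K-L)=[E,F]$, so \eqref{eq_classical} gives
\begin{displaymath}
 a:=\int [E,F]\,dF=\binom{n}{k}^{-1}\frac{\omega_k\omega_{n-k}}{\omega_n}=\frac18, \text{ respectively } \frac{3}{35}.
\end{displaymath}

\begin{Lemma} \label{lemma_moments}
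We have $\int \kappa=0$ and $\int \kappa^2=\frac87$. Moreover,
\begin{displaymath}
 \int [E,F]\kappa(F)\,dF=\frac{a}{14}, \text{ respectively } \frac{2a}{63}.
\end{displaymath}
\end{Lemma}

\proof
As $G$ is transitive on orthonormal $(k-1)$-tuples, $\alpha(w_1,\ldots,w_{k-1},\cdot)$ is a unit covector on the $5$-dimensional orthogonal complement of any such tuple. Hence $\alpha(F)^2$ is distributed like the square of a coordinate function on $S^4$. Its first two moments are $\frac15$ and $\frac{3}{35}$, which proves the first two equations.

Let $F_I$ be the Pl\"ucker coordinates of an orthonormal basis of $F$, and let $I_0$ be the index set of $E$, so that $[E,F]=|F_{I_0}|$. Coordinate reflections show that $\int |F_{I_0}|F_IF_J\,dF=0$ for $I \neq J$. We claim that
\begin{equation} \label{eq_weights}
 \int |F_{I_0}|F_I^2\,dF=\frac{C}{j+1}, \qquad j=|I \setminus I_0|,
\end{equation}
with $C$ independent of $I$.

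Let $M$ be an $n \times k$ matrix with independent standard Gaussian entries, and let $M_I$ be its maximal minors. The column space of $M$ is uniformly distributed and independent of $\det M^TM$. So the left hand side of \eqref{eq_weights} is a fixed multiple of $\mathbb{E}(|M_{I_0}|M_I^2)$. Apply the Gram--Schmidt process to the rows of both minors, starting with the $k-j$ common rows. This gives
\begin{displaymath}
 |M_{I_0}|=r_k \cdots r_1, \qquad |M_I|=r_k \cdots r_{j+1}\,r_j' \cdots r_1',
\end{displaymath}
where the $r_i,r_i'$ are independent and distributed like the norm of a standard Gaussian vector in $\R^i$. From $\mathbb{E}r_i^2=i$ and $\mathbb{E}r_i^3=(i+1)\mathbb{E}r_i$ we get
\begin{displaymath}
 \mathbb{E}(|M_{I_0}|M_I^2)=\frac{(k+1)!}{(j+1)!}\,j!\prod_{i=1}^k \mathbb{E}r_i,
\end{displaymath}
which proves \eqref{eq_weights}.

Since $\sum_I F_I^2=1$, summing \eqref{eq_weights} over $I$ yields
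\begin{displaymath}
 a=C\sum_j \frac{1}{j+1}\binom{k}{j}\binom{n-k}{j}=14C, \text{ respectively } \frac{126}{5}C.
\end{displaymath}
The form $\phi$ has one monomial with $j=0$ and six with $j=2$. The form $\Phi$ has one with $j=0$, twelve with $j=2$ and one with $j=4$. Hence $\int [E,F]\alpha(F)^2dF$ equals $3C=\frac{3}{14}a$, respectively $\frac{26}{5}C=\frac{13}{63}a$. The last equation follows.
\endproof

\proof[Proof of the kinematic formulas in Theorems \ref{thm_alg_g2} and \ref{thm_alg_spin7}]
The function
\begin{displaymath}
 \mathcal{I}_G(K,L):=\int_{\bar G}\chi(K \cap \bar g L)d\bar g=\int_G \vol(K-gL)dg
\end{displaymath}
is symmetric, homogeneous of total degree $n$, and belongs to $\Val^G$ in each argument. Expand it in the basis formed by the intrinsic volumes and the primed valuations. Averaging one argument over $\SO(n)$ turns $\mathcal{I}_G$ into $\mathcal{I}_{\SO(n)}$. This averaging fixes the intrinsic volumes. It annihilates the primed valuations, by Corollary \ref{cor_klain} and $\int \kappa=0$. Therefore $\mathcal{I}_G-\mathcal{I}_{\SO(n)}$ involves only primed valuations, and so equals
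\begin{displaymath}
 c\,(\nu_3' \otimes \nu_4'+\nu_4' \otimes \nu_3'), \text{ respectively } c\,\eta' \otimes \eta'
\end{displaymath}
for some constant $c$. Inserting unit cubes $K \subset E$ and $L \subset F^\perp$ gives
\begin{displaymath}
 \int_G [E,gF]\,dg=a+4c\,\kappa(F).
\end{displaymath}
Multiply by the $G$-invariant function $\kappa(F)$ and integrate over $F$. By Lemma \ref{lemma_moments}, $\frac{32}{7}c$ equals $\frac{1}{112}$, respectively $\frac{2}{735}$. Thus $c=2^{-9}$, respectively $c=\frac{1}{1680}=\frac{3}{7!}$.
\endproof

Alesker's product has not been used so far. To determine it, we need two general facts, both of which are also used in \cite{be11}; see \cite{be12} for a survey.
\begin{enumerate}
\item[(a)] The product of smooth valuations commutes with restriction to subspaces and makes $\Val^G$ a commutative graded algebra with unit $\chi$. The powers of $t=\frac{2}{\pi}\mu_1$ are $t^j=j!\,\omega_j\pi^{-j}\mu_j$ \cite{ale04a,befu11}.
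\item[(b)] Let $\beta_1,\ldots,\beta_N$ be a basis of $\Val^G$, and let $P_{ij}\mu_n$ be the component of degree $n$ of $\beta_i\beta_j$. If $\mathcal{I}_G=\sum c_{ij}\beta_i \otimes \beta_j$, then the matrices $(c_{ij})$ and $(P_{ij})$ are inverse to each other \cite{befu06}.
\end{enumerate}

\proof[Proof of the isomorphisms in Theorems \ref{thm_alg_g2} and \ref{thm_alg_spin7}]
For $\Spin(7)$, fact (b) and the kinematic formula give $t^4\eta'=0$ and $(\eta')^2=1680\mu_8=\pi^4t^8$. The valuation $t\eta'$ is a multiple of $t^5$ that is annihilated by $t^3$. Since $t^8 \neq 0$, it vanishes.

For $\G$, we get in the same way
\begin{displaymath}
 t^4\nu_3'=0, \qquad t^3\nu_4'=0, \qquad \nu_3'\nu_4'=2^9\mu_7.
\end{displaymath}
The valuation $t^2\nu_3'$ is a multiple of $t^5$ annihilated by $t^2$, so it vanishes. The valuation $t\nu_3'$ has degree $4$ and is annihilated by $t^3$, so it is a multiple of $\nu_4'$. To find the factor, restrict to the span of $e_4,\ldots,e_7$. There $\phi=0$ and $*\phi$ is the volume form, so $\nu_3'=-\mu_3$ and $\nu_4'=4\mu_4$. As $t\mu_3=\frac32\mu_4$ by (a), we obtain $t\nu_3'=-\frac38\nu_4'$. Consequently
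\begin{displaymath}
 t(\nu_3')^2=-192\mu_7=-\frac{\pi^4}{4}t^7.
\end{displaymath}
Since $(\nu_3')^2$ is a multiple of $t^6$, it equals $-\frac{\pi^4}{4}t^6$.

In both cases the stated relations hold, and the images of $t$ and $u$ generate $\Val^G$. The quotient algebras are spanned by ten elements, namely $1,t,\ldots,t^7,u,tu$ for $\G$ and $1,t,\ldots,t^8,u$ for $\Spin(7)$. Hence the two surjections are isomorphisms.
\endproof

We end with two remarks.
\begin{itemize}
\item By \cite{befu06}, the algebra structures determine all the other kinematic formulas for the two groups, exactly as in \cite{be11}.
\item Proposition \ref{prop_two} applies to every compact group transitive on a sphere. For $\SU(2)$ it gives $\dim \Val_2^{\SU(2)} \leq 6$. For $\Spin(9)$, whose isotropy representation is the sum of irreducible representations of dimensions $7$ and $8$, it gives $\dim \Val_2^{\Spin(9)} \leq 2$. Both bounds are sharp \cite{ale04b,bevo}.
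\end{itemize}

\end{document}
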